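\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\oS}{\overline\Sigma}
\DeclareMathOperator{\dist}{dist}

\title[Domain walls in thin strips: a short proof]{A short proof of the
existence and classification of domain walls in thin ferromagnetic strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morini, Muratov, Novaga and Slastikov proved existence, uniqueness,
monotonicity, symmetry and exponential decay of the $180^\circ$ and
$360^\circ$ walls in a thin ferromagnetic strip, and showed that there are no
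other domain wall solutions. We give a short proof of these results.
Existence follows from the direct method on the whole strip, once each
competitor is centred at a maximum point of its primitive. Monotonicity,
symmetry, uniqueness, the classification, and nonexistence for higher winding
all follow from one sliding lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\R\times(0,1)$, $\gamma>0$ and $h\ge0$. Let $H^1_l(\Sigma)$ be the
space of functions that lie in $H^1((-R,R)\times(0,1))$ for every $R$. On this
space consider the energy
\[
F(\theta)=\int_\Sigma\Big(\tfrac12|\nabla\theta|^2+h(1-\cos\theta)\Big)
+\gamma\int_{\pa\Sigma}\sin^2\theta .
\]
For an integer $k\ge1$, let $\A_k$ be the set of $\theta\in H^1_l(\Sigma)$
whose traces $\theta(x,\cdot)$ converge in $L^2(0,1)$ to $k\pi$ as
$x\to-\infty$ and to $0$ as $x\to+\infty$. Minimizers are understood to have
finite energy. The Euler--Lagrange equation is
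\begin{equation}\label{EL}
\Delta\theta=h\sin\theta\quad\text{in }\Sigma,\qquad
\pa_\nu\theta=-\gamma\sin2\theta\quad\text{on }\pa\Sigma,
\end{equation}
where $\nu$ is the outer normal. By a \emph{solution} we always mean a
\emph{bounded} weak solution in $H^1_l(\Sigma)$. This includes all bounded
classical solutions in $C^2(\Sigma)\cap C^1(\oS)$. Put
\[
P=\pi\ \text{ if }h=0,\qquad P=2\pi\ \text{ if }h>0,\qquad
\theta^a(x,y)=\theta(x+a,y).
\]
If $\theta$ is a solution, then so are $\theta^a$, $-\theta$, $\theta\pm P$,
$\theta(-x,y)$ and $\theta(x,1-y)$.

\begin{maintheorem}[Morini--Muratov--Novaga--Slastikov \cite{MMNS}]
Equation \eqref{EL} has a classical solution $u\in C^\infty(\oS)$, bounded
together with all its derivatives, with the following properties.
\begin{enumerate}
\item[(a)] $F$ has a minimizer over $\A_k$ if and only if $k\pi=P$. In that
case the minimizers are exactly the translates $u^a$, $a\in\R$.
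\item[(b)] $u_x<0$ on $\oS$, and $u(x,y)=u(x,1-y)=P-u(-x,y)$.
\item[(c)] Let $\lambda=\min\{1,\sqrt\gamma\}$. For each $m$ there is $C_m$
such that for all $t\ge0$
\[
\|u\|_{C^m([t,\infty)\times[0,1])}+\|u-P\|_{C^m((-\infty,-t]\times[0,1])}
\le C_m e^{-\lambda t/4}.
\]
\item[(d)] Let $\theta$ be a solution, and let $\ell^->\ell^+$ be constants
such that $\theta(x,y)\to\ell^\pm$ as $x\to\pm\infty$ for every $y\in(0,1)$.
Then $\theta=u^a+jP$ for some $a\in\R$ and $j\in\Z$. In particular
$\ell^+=jP$ and $\ell^-=(j+1)P$.
\end{enumerate}
\end{maintheorem}

Parts (a)--(c) are the main theorem of \cite{MMNS}, Theorem~2.3 in the arXiv
numbering. Part (d) is its Theorem~2.6. We prove both in full. The separate
asymptotic results of \cite{MMNS}, on $\gamma\to0$, $\gamma\to\infty$ and
vanishing film thickness, are not considered here.

\subsection*{Previous work}
The only earlier proof that I know of is the one in \cite[Section~3]{MMNS}. It
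builds on the sliding method of Berestycki and Nirenberg \cite{BN1,BN2}. The
related boundary reaction problem in a half-plane was treated by Cabr\'e and
Sol\`a-Morales \cite{CSM}.

For existence, \cite{MMNS} solves Dirichlet problems on truncated strips,
proves regularity at the corners by reflection, and proves strict bounds and
then monotonicity by sliding. It passes to the limit, and uses a cut-off
construction to show that the truncated minima converge to the infimum.
(Truncation is also used in the later work \cite{DR} on a Dirichlet problem in
cylinders.) For uniqueness and classification, \cite{MMNS} proves a comparison
principle on half-strips and a second sliding lemma with several cases. A case
analysis in $\ell^\pm$, with further sliding arguments, then excludes large
jumps and produces the initial ordering that this lemma requires. Decay comes
from a two-dimensional barrier.

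\subsection*{What is new}
The contribution of this note is the proof, which rests on two
simplifications.

\emph{Existence uses no information about the equation.} We translate each
competitor so that the primitive of $\int_0^1\theta\,dy-P/2$ is largest at
$x=0$. This condition is weakly closed, and it forces the correct limits at
both ends. The truncated problems, their corner regularity and monotonicity,
and the cut-off construction all disappear.

\emph{We slide only once.} Lemma~\ref{slide} needs no initial ordering, no
monotonicity, and no comparison principle on half-strips. It assumes only
upper bounds on the solution that is being moved. By periodicity it therefore
handles every winding number at once, for both $h=0$ and $h>0$.

The argument also gives Proposition~\ref{rigid}, a classification under a
one-sided hypothesis at one end only, which is not in \cite{MMNS}. Decay is
obtained from an ordinary differential inequality.

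Both simplifications have antecedents. Recovering the end states by well chosen
translations is the idea of the concentration-compactness lemma of D\"oring,
Ignat and Otto \cite[Lemma~1]{DIO}. Our explicit choice, which amounts to a
least squares fit of a step function, makes such a lemma unnecessary.
Comparing with a slightly raised front goes back at least to Fife and McLeod
\cite{FM}. It is used to confine the contact points of a sliding argument, for
example, by Giletti and Rossi \cite[Section~7]{GR}. We use no result from these
papers or from \cite{MMNS}.

\section{Preliminaries}

Write $Q_t=(t,t+1)\times(0,1)$. We use the basic theory of Sobolev spaces on
rectangles, the elementary inequality
\begin{equation}\label{poinc}
\int_0^1w^2\,dy\le2w(0)^2+2\int_0^1(w')^2\,dy,\qquad w\in H^1(0,1),
\end{equation}
and two textbook facts about linear equations.

\begin{enumerate}
\item[(M)] \emph{Strong maximum principle and Hopf's lemma}
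\cite[Lemma~3.4, Theorem~3.5]{GT}. Suppose $0\le w\in C^2(\oS)$,
$|\Delta w|\le Cw$ in $\Sigma$, and $|\pa_\nu w|\le Cw$ on $\pa\Sigma$. Then
$w>0$ on $\oS$ or $w\equiv0$.
\item[(R)] \emph{Local regularity for the Neumann problem}
\cite[Theorems~4.16 and 4.18]{McL}. Let $m\ge1$, let $J'\Subset J$ be bounded
open intervals, and put $D=J\times(0,1)$ and $D'=J'\times(0,1)$. Suppose
$w\in H^1(D)$ solves weakly $\Delta w=\phi$ in $D$ and $\pa_\nu w=\psi$ on
$J\times\{0,1\}$, where $\phi\in H^{m-1}(D)$ and $\psi\in H^m(D)$. Then
\[
\|w\|_{H^{m+1}(D')}\le
C\big(\|w\|_{H^1(D)}+\|\phi\|_{H^{m-1}(D)}+\|\psi\|_{H^m(D)}\big).
\]
\end{enumerate}

The next two lemmas are routine. They correspond to Lemmas~3.1 and~3.4 of
\cite{MMNS}, and we include their proofs.

\begin{lemma}\label{ends}
If $F(\theta)<\infty$, then $\theta(x,\cdot)$ converges in $L^2(0,1)$ to
constants $\ell^\pm\in P\Z$ as $x\to\pm\infty$.
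\end{lemma}

\begin{proof}
The function $\rho=\dist(\theta,P\Z)$ lies in $L^2(\Sigma)$. For $h>0$ this
holds because $\rho^2\le C(1-\cos\theta)$. For $h=0$ it follows from
\eqref{poinc}, because $\rho^2\le C\sin^2\theta$ and
$|\nabla\rho|\le|\nabla\theta|$. Let $\mu(t)$ be the mean of $\theta$ over
$Q_t$. The trace and Poincar\'e inequalities give
\[
\|\theta(t,\cdot)-\mu(t)\|_{L^2(0,1)}+\dist(\mu(t),P\Z)
\le C\|\nabla\theta\|_{L^2(Q_t)}+\|\rho\|_{L^2(Q_t)}\to0
\]
as $|t|\to\infty$. Since $\mu$ is continuous and $P\Z$ is discrete, $\mu$
converges to a point of $P\Z$ at each end.
\end{proof}

\begin{lemma}\label{reg}
Every solution $\theta$ is smooth on $\oS$, with all derivatives bounded. If
$\theta(x,\cdot)$ tends to a constant $\ell$ at one end, pointwise on $(0,1)$
or in $L^2(0,1)$, then the convergence is uniform on $[0,1]$ and
$\ell\in\frac P2\Z$.
\end{lemma}

\begin{proof}
Put $[w]_m=\sup_t\|w\|_{H^m(Q_t)}$. Test \eqref{EL} with $\zeta^2\theta$,
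where $\zeta(x)$ is any translate of a fixed cut-off function. Since $\theta$
is bounded, we get
$\|\zeta\nabla\theta\|_{L^2}^2\le C+C\|\zeta\nabla\theta\|_{L^2}$, so
$[\theta]_1<\infty$.

Suppose $[\theta]_m<\infty$. The derivatives of $\theta$ of order less than
$m$ are then bounded in $L^q(Q_t)$ for each $q<\infty$, uniformly in $t$. By
the chain rule and H\"older's inequality, $[\sin\theta]_m$ and
$[\sin2\theta]_m$ are finite, and (R) gives $[\theta]_{m+1}<\infty$. Induction
and the Sobolev embedding prove the first assertion.

For the second, the Arzel\`a--Ascoli theorem shows that $\theta^a\to\ell$ in
$C^2(\overline{Q_0})$ as $a$ tends to the end in question. Hence
$h\sin\ell=\sin2\ell=0$, that is, $\ell\in\frac P2\Z$.
\end{proof}

\section{Existence}\label{sec:ex}

Suppose $k\pi\in P\Z$. For $\theta\in\A_k$, the function
$T\theta=\min\{\max\{\theta,0\},k\pi\}$ also lies in $\A_k$. Both potential
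terms of $F$ vanish at $0$ and at $k\pi$, so
\begin{equation}\label{trunc}
F(T\theta)+\tfrac12\int_\Sigma|\nabla(\theta-T\theta)|^2\le F(\theta).
\end{equation}

Now let $k\pi=P$. The infimum of $F$ over $\A_k$ is finite, as a piecewise
affine function of $x$ shows. By \eqref{trunc} there is a minimizing sequence
with $0\le\theta_n\le P$. Define
\[
G_\theta(t)=\int_0^t\!\!\int_0^1\Big(\theta(x,y)-\frac P2\Big)\,dy\,dx,
\qquad t\in\R .
\]
If $\theta(x,\cdot)\to\ell^\pm$ in $L^2(0,1)$ as $x\to\pm\infty$, then
\begin{equation}\label{slope}
G_\theta(t)/t\to\ell^\pm-P/2\qquad\text{as }t\to\pm\infty .
\end{equation}
For $\theta_n$ we have $\ell^+=0$ and $\ell^-=P$. Thus $G_{\theta_n}$ tends to
$-\infty$ at both ends, and has a maximum at some point $t_n$. Replace
$\theta_n$ by $\theta_n^{t_n}$. Since
$G_{\theta^a}(t)=G_\theta(t+a)-G_\theta(a)$, we then have
\[
G_{\theta_n}\le0\quad\text{on }\R .
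\]

A subsequence converges to some $u\in H^1_l(\Sigma)$, weakly in $H^1$ on each
rectangle $(-R,R)\times(0,1)$. The functions and their traces converge
strongly in $L^2$ there. Hence $0\le u\le P$ and $G_u\le0$. Lower
semicontinuity on each rectangle, followed by $R\to\infty$, gives
$F(u)\le\inf_{\A_k}F$.

By Lemma~\ref{ends}, $u$ has limits $\ell^\pm\in\{0,P\}$. By \eqref{slope},
the inequality $G_u\le0$ forces $\ell^+\le P/2\le\ell^-$. So $\ell^+=0$ and
$\ell^-=P$. Thus $u\in\A_k$, and $u$ is a minimizer.

Being a bounded minimizer, $u$ is a solution. By Lemma~\ref{reg} it is smooth
with all derivatives bounded, and
\begin{equation}\label{u}
0\le u\le P,\qquad \lim_{x\to-\infty}u=P,\qquad \lim_{x\to+\infty}u=0,
\quad\text{uniformly in }y.
\end{equation}
We translate $u$ so that $u(0,\frac12)=P/2$, and keep it fixed from now on.

\section{The sliding lemma}

We compare $u$ with solutions $v$ that satisfy
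\begin{equation}\label{right}
\limsup_{x\to+\infty}\ \max_{0\le y\le1}v(x,y)\le0 .
\end{equation}

\begin{lemma}\label{slide}
Let $v\le P$ be a solution satisfying \eqref{right}. If $v>u$ at some point,
then $v^b\equiv u$ for some $b>0$.
\end{lemma}

\begin{proof}
Let $M(a)=\sup_{\oS}(v^a-u)$. This function is continuous because $v_x$ is
bounded, and $M(0)>0$. We have
\[
v^a-u\le\min\{P-u,\ v^a\}.
\]
So by \eqref{u} and \eqref{right}, for each $\delta>0$ there is $R$ such that
$v^a-u\le\delta$ unless $-R\le x\le R-a$. It follows that $M(a)$ is attained
whenever it is positive, and that $\limsup_{a\to\infty}M(a)\le0$. Let $[0,b)$,
with $0<b\le\infty$, be the largest interval of this form on which $M>0$.
Choose $a_n\in[0,b)$ with $a_n\to b$. Whether or not $b$ is finite,
\[
\e_n:=M(a_n)>0\qquad\text{and}\qquad\e_n\to0 .
\]
We may assume $\e_n<\pi/8$.

Let $z_n=(x_n,y_n)$ be a maximum point of $v^{a_n}-u$, chosen on $\pa\Sigma$
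if possible, and put $s_n=u(z_n)$. If $z_n\in\pa\Sigma$, then
$\pa_\nu(v^{a_n}-u)(z_n)\ge0$, so
\[
\sin2(s_n+\e_n)\le\sin2s_n .
\]
If $z_n\notin\pa\Sigma$, then $h>0$, because a harmonic function with an
interior maximum is constant. In this case $P=2\pi$, and
$\Delta(v^{a_n}-u)(z_n)\le0$ gives
\[
\sin(s_n+\e_n)\le\sin s_n .
\]
In either case the function involved, $\sin 2s$ or $\sin s$, is strictly
increasing on $[-\frac\pi4,\frac\pi4]$ and on $[P-\frac\pi4,P+\frac\pi4]$.
Therefore
\[
\pi/8\le u(z_n)\le P-\pi/8 .
\]

By \eqref{u}, the points $z_n$ are bounded. Moreover
$v(x_n+a_n,y_n)=s_n+\e_n>\pi/8$, so $a_n$ is bounded by \eqref{right}. Hence
$b<\infty$ and $M(b)=0$. The function $w=u-v^b$ is thus nonnegative, and it
vanishes at any limit point of $(z_n)$. Since the nonlinearities in \eqref{EL}
are Lipschitz, (M) gives $w\equiv0$.
\end{proof}

Periodicity removes the assumption $v\le P$.

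\begin{proposition}\label{rigid}
A solution $v$ that satisfies \eqref{right} and is positive somewhere is a
translate of $u$.
\end{proposition}

\begin{proof}
Choose the integer $j\ge0$ for which $w=v-jP$ satisfies $0<\sup w\le P$. Then
$w$ is a solution satisfying \eqref{right}. Since $u\to0$ as $x\to+\infty$,
some translate of $w$ exceeds $u$ at some point. By Lemma~\ref{slide}, $w$ is
a translate of $u$. So $v\to jP$ as $x\to+\infty$, and \eqref{right} gives
$j=0$.
\end{proof}

\section{Proof of the Theorem}

\subsection*{Part (b)}
Let $a>0$. If $u^a>u$ at some point, Lemma~\ref{slide} gives $u^{a+b}\equiv u$
with $b>0$. Then $u$ is periodic in $x$, contrary to \eqref{u}. So $u^a\le u$
for all $a>0$, and $w=-u_x\ge0$. Differentiating \eqref{EL} gives
$\Delta w=(h\cos u)\,w$ and $\pa_\nu w=-(2\gamma\cos2u)\,w$. Since
$w\not\equiv0$, (M) gives $u_x<0$ on $\oS$.

By Proposition~\ref{rigid}, the solutions $u(x,1-y)$ and $P-u(-x,y)$ are
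translates of $u$. Like $u$, they equal $P/2$ at $(0,\frac12)$. By strict
monotonicity, both coincide with $u$.

\subsection*{Part (d)}
By Lemma~\ref{reg}, the limits are uniform in $y$, and $\ell^+<\ell^-$ both
lie in $\frac P2\Z$. So $[\ell^+,\ell^-]$ contains a multiple of $P$.
Subtracting it from $\theta$, we may assume $\ell^+\le0\le\ell^-$. If
$\ell^->0$, then $\theta$ is a translate of $u$ by Proposition~\ref{rigid}.
Otherwise $\ell^+<0=\ell^-$, and the same proposition gives
$-\theta(-x,y)=u(x+a,y)$ for some $a$. By (b), this says that
$\theta=u^{-a}-P$.

\subsection*{Part (a)}
If $k\pi=P$, then $u$ and its translates are minimizers by
Section~\ref{sec:ex}. Conversely, let $\theta$ be a minimizer over $\A_k$ for
some $k\ge1$. Lemma~\ref{ends} gives $k\pi\in P\Z$. By \eqref{trunc} and
minimality, $\theta-T\theta$ is constant. So $\theta$ is bounded, and is
therefore a solution. Its limits $\ell^-=k\pi$ and $\ell^+=0$ are uniform by
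Lemma~\ref{reg}. Now (d) gives $k\pi=P$ and $\theta=u^a$.

\subsection*{Part (c)}
Put $I(x)=\int_0^1u(x,y)^2\,dy$. Choose $x_0$ so that $0\le u\le\pi/4$ for
$x\ge x_0$. In this region $\sin u\ge0$ and $\sin2u\ge u$. Substitute
$u_{xx}=h\sin u-u_{yy}$, integrate by parts in $y$, and use \eqref{poinc}. For
$x\ge x_0$ this gives
\[
\frac{I''}2=\int_0^1\big(|\nabla u|^2+hu\sin u\big)\,dy
+\gamma\sum_{y=0,1}u\sin2u
\ \ge\ \int_0^1u_y^2\,dy+\gamma u(x,0)^2\ \ge\ \frac{\lambda^2}2I .
\]
The function $K=I-I(x_0)e^{-\lambda(x-x_0)}$ vanishes at $x_0$ and at
$+\infty$. It satisfies $K''\ge\lambda^2K$, so it has no positive maximum in
$(x_0,\infty)$. Hence $K\le0$ there, and
$\|u\|_{L^2(Q_t)}\le Ce^{-\lambda t/2}$ for $t\ge0$. By the Sobolev embedding,
interpolation and Lemma~\ref{reg},
\[
\|u\|_{C^m(\overline{Q_t})}\le C\|u\|_{H^{m+2}(Q_t)}
\le C\|u\|_{L^2(Q_t)}^{1/2}\|u\|_{H^{2m+4}(Q_t)}^{1/2}
\le C_me^{-\lambda t/4}.
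\]
This is the estimate at $+\infty$. The estimate at $-\infty$ follows from the
symmetry in (b). The Theorem is proved. \qed

\begin{remark}
Proposition~\ref{rigid} gives more than (d). If a solution $v\not\equiv0$
tends to $0$ as $x\to+\infty$, the proposition applies to $v$ or to $-v$. By
the symmetries of \eqref{EL}, a solution that tends to a point of $P\Z$ at
\emph{one} end is therefore constant or equal to $u(a\pm x,y)+jP$. By
Lemma~\ref{ends}, this covers every bounded critical point of finite energy.
In particular, no nonconstant solution is homoclinic to a point of $P\Z$. For
boundary reactions in a half-plane, homoclinic solutions were recently
excluded by Cabr\'e, C\`onsul and Kurzke \cite{CCK}.
\end{remark}

\end{document}
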